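\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\RS}{\mathcal R}
\newcommand{\bt}{\mathbf t}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\cost}{cost}

\title{\bf The range of the polynomial method for random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

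\begin{document}
\maketitle

\begin{abstract}
Rao and Edelman showed that the standard operations on large random matrices preserve algebraicity of the Stieltjes transform, and Anderson extended this to all matrix polynomials in free variables. We determine which algebraic laws are produced. At the level of moments we give a necessary and sufficient condition for an arbitrary set of algebraic generators. For Wigner and deterministic block matrices the condition says that the law is ``elementary'': its Stieltjes transform integrates to an algebraic function plus a real linear combination of logarithms of algebraic functions.

Every Hermitian rational function of these generators, bounded or not, has an elementary law. Conversely, every elementary law with a positive analytic density on finitely many intervals and inverse square root edges is the limiting eigenvalue distribution of such a function. We also answer a question of Anderson about zeta functions.
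\end{abstract}

\section{Introduction}

A law $\mu$ is \emph{algebraic} if its Cauchy transform $G(z)=\int (z-x)^{-1}d\mu(x)$, the negative of its Stieltjes transform, solves a bivariate polynomial equation. Rao and Edelman \cite{RE} prove that a catalogue of matrix operations, including free sums and products, preserves this property. We show that these operations preserve more, and that the stronger property describes their output.

The simplest case shows what to expect. For the Wigner matrix $z=G+1/G$, so that $G\,dz=G\,dG-dG/G$. For a free sum $A+B$ we have $G(z)=G_A(\omega_A)=G_B(\omega_B)$ with $\omega_A+\omega_B=z+1/G$, and hence
\[
G\,dz=G_A(\omega_A)\,d\omega_A+G_B(\omega_B)\,d\omega_B+\frac{dG}{G}.
\]
The integral of $G$ is thus built from the integrals of $G_A$ and $G_B$ and one logarithm. Now consider, for $-1<\kappa<1$, the density on $(-1,1)$ and its Cauchy transform
\begin{equation}\label{eq:example}
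f_\kappa(x)=\frac{\sqrt2\,(1+\kappa x)}{\pi(1+x^2)\sqrt{1-x^2}},\qquad
G(z)=\frac{z-\kappa}{1+z^2}+\frac{\sqrt2\,(1+\kappa z)}{(1+z^2)\sqrt{z^2-1}}.
\end{equation}
Each of these transforms solves a quadratic equation. Nevertheless $f_\kappa$ can be reached from Wigner and deterministic matrices only when $\kappa=0$. The obstruction is the residue $1+i\kappa$ of $G\,dz$ at the point $z=i$ of the second sheet.

\subsection{Elementary random matrices: definitions and results}

As in \cite{And}, a \emph{law} is a unital linear functional on $\C[x]$, that is, a sequence of moments $M_j$. Its \emph{potential} is $\Lambda(t)=\sum_{j\ge1}M_jt^j/j$. The law is algebraic when $\Lambda'$ is.

\begin{definition}[Models]
Let $S$ be a set of algebraic laws. The \emph{$S$-models} form the smallest class of algebras $\B$ with a unital trace $\tau$ that contains $\C$, contains $\C[x]$ whenever $x$ is standard semicircular or has its law in $S$, and is closed under
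\begin{enumerate}
\item direct sums $\B_1\oplus\B_2$ with trace $\theta\tau_1+(1-\theta)\tau_2$, $0<\theta<1$;
\item passage to $M_p(\B)$ with the normalized trace;
\item free products.
\end{enumerate}
A \emph{model} is an $S$-model with $S$ empty.
\end{definition}

These operations are the large $N$ limits of forming block diagonal matrices, forming block matrices, and rotating by an independent Haar unitary matrix \cite{HP}. Haar unitary elements are available in models, as products of two free symmetries of trace zero.

Let $\mathbb A$ be the set of algebraic Puiseux series in $t$ of positive order. Let $\E(S)$ be the set of finite sums
\begin{equation}\label{eq:E}
f_0+\sum_j c_j\log(1+f_j)+\sum_j d_j\,\Lambda_{\nu_j}(g_j),
\qquad f_j,g_j\in\mathbb A,\quad c_j\in\R,\quad d_j\ge0,\quad \nu_j\in S.
\end{equation}

\begin{theorem}\label{th:moments}
Let $S$ be any set of algebraic laws. A law $\mu$ is the law of an element of an $S$-model if and only if $\Lambda_\mu\in\E(S)$.
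\end{theorem}

The element supplied by this theorem need not be Hermitian. To state the Hermitian result we allow inverses. A model generates a finite von Neumann algebra. A \emph{rational element} is an operator affiliated with this algebra that is obtained from $\B$ by sums, products and inverses.

\begin{definition}[Attainable and elementary laws]
A probability measure on $\R$ is \emph{attainable} if it is the spectral distribution, with respect to $\tau/\tau(p)$, of a self-adjoint rational element $X=pXp$, where $p$ is a projection in a model. It is \emph{elementary} if, on some disc in the upper half-plane,
\begin{equation}\label{eq:elem}
G=A'+\sum_j c_j\,B_j'/B_j,\qquad A,\ B_j\text{ algebraic},\quad c_j\in\R.
\end{equation}
\end{definition}

\begin{theorem}\label{th:herm}
\begin{enumerate}
\item[(a)] Every attainable law is elementary. No boundedness is assumed.
\item[(b)] Let $E$ be a union of disjoint intervals $[a_1,b_1],\dots,[a_k,b_k]$, and let $\mu$ have density
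\begin{equation}\label{eq:hard}
H(x)\prod_{j=1}^k|(x-a_j)(x-b_j)|^{-1/2},\qquad x\in E,
\end{equation}
where $H$ is real analytic and positive on $E$. Then $\mu$ is attainable if and only if it is elementary. In that case $\mu$ is the almost sure limiting eigenvalue distribution of Hermitian matrices given by a fixed rational expression in independent GUE matrices, Haar unitary matrices and deterministic block matrices.
\end{enumerate}
\end{theorem}

Theorem \ref{th:moments} has no regularity hypothesis. Theorem \ref{th:herm}(b) does, and it falls short of a description of all attainable laws. For soft edges we obtain the converse only after mixing in an arbitrarily small amount of arcsine law (Corollary \ref{cor:soft}).

The closest earlier work is that of Anderson \cite{And}. Extending \cite{RE} and the semicircular case treated by Shlyakhtenko and Skoufranis \cite{SS}, he proved that a matrix polynomial in free variables with algebraic laws has an algebraic law. This follows from Theorem \ref{th:moments}, since \eqref{eq:E} has an algebraic derivative.

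Special cases of the ``only if'' direction are known. Kontsevich \cite{Kon} and Kassel and Reutenauer \cite{KR} proved algebraicity of zeta functions over free groups. Banks, Breuer, Garza-Vargas, Seelig and Simon \cite{BBGSS} found an exact formula for the potential of a periodic Jacobi matrix on a tree, and Kargin \cite{Kar} gives one for matrix semicircles. Our proof of this direction rests on a factorization of the kind used by Haagerup \cite{Haa} and Lehner \cite{Leh}. The main contribution of this paper is the two converses.

\subsection{Outline}
Section \ref{sec:tr} fixes the transforms. Section \ref{sec:op} derives the operational law for the potential and proves both necessity statements. Section \ref{sec:con} constructs matrices with prescribed moments, and Section \ref{sec:her} constructs Hermitian matrices with prescribed density. Applications and open problems are in Sections \ref{sec:app} and \ref{sec:open}.

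\section{Transform representations}\label{sec:tr}

\subsection{The potential}
With $t=1/z$ we have $G\,dz=dz/z-d\Lambda$. Expanding $A$ and $B_j$ in Puiseux series at infinity shows that a compactly supported measure is elementary exactly when $\Lambda\in\E(\emptyset)$.

For a matrix $Y$ over $\B$ we write $\log\det Y=(\Tr\otimes\tau)\log Y$. Here $Y$ is either a formal power series with constant term $1$ or an analytic family. Since $d\log\det Y=(\Tr\otimes\tau)(Y^{-1}dY)$, this quantity is additive over products, up to a constant in the analytic case. In particular Schur's determinant formula holds.

\subsection{Algebraic germs}
An \emph{algebraic germ} is a power series in finitely many variables that is algebraic over the polynomial ring. We use the following standard facts \cite{AM,AMR}.

\begin{proposition}\label{prop:AM}
Algebraic germs converge near $0$. They are closed under ring operations, inversion of units, differentiation, and substitution of algebraic germs vanishing at $0$. The implicit function theorem holds for them.

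Any finitely many algebraic germs in $v$ that vanish at $0$ are among the components of a tuple $Y(v)$ of such germs satisfying $Y=\Phi(Y,v)$, where $\Phi$ is a polynomial map with components in the ideal $(Y)^2+(v)$.
\end{proposition}

The last statement is the Artin--Mazur theorem, after multiplication by the inverse Jacobian matrix.

\begin{lemma}\label{lem:matfun}
If $h$ is an algebraic germ in one variable and $\Omega$ is a square matrix of algebraic germs with $\Omega(0)=0$, then the entries of $h(\Omega)$ are algebraic germs.
\end{lemma}

\begin{proof}
Let $\sum h_ix^i$ be the remainder of $h(x)$ on division by a general monic polynomial. The $h_i$ are analytic in the lower coefficients of that polynomial near $0$. They are algebraic, by Lagrange's interpolation formula. Now substitute the characteristic polynomial of $\Omega$.
\end{proof}

\subsection{The R transform}
For variables $x_1,\dots,x_s$ with joint free cumulants $\kappa_r$ and commuting indeterminates $g=(g_1,\dots,g_s)$, put
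\[
R_j(g)=\sum_{r\ge0}\sum_{j_1,\dots,j_r}\kappa_{r+1}(x_j,x_{j_1},\dots,x_{j_r})\,g_{j_1}\cdots g_{j_r}.
\]
We say that $(g,\varphi)$ \emph{fits} $x_1,\dots,x_s$ if $\varphi=R(g)$. We need three examples, each with a function $W$ satisfying $dW=-g\cdot d\varphi$:
\begin{equation}\label{eq:fits}
\begin{array}{l|l|l|l}
\text{variables}&g&\varphi&W\\\hline
x\text{ with law }\nu&\omega M(\omega)&\Lambda_\nu'(\omega)/M(\omega)&\Lambda_\nu(\omega)-\log M(\omega)\\
\text{semicircular}&g&g&-g^2/2\\
(u,u^{-1}),\ u\text{ Haar}&(\alpha,\beta)/(1-\alpha\beta)&(\beta,\alpha)&\log(1-\alpha\beta)
\end{array}
\end{equation}
Here $M(\omega)=1+\omega\Lambda_\nu'(\omega)$. The first row is the relation $R(G)=z-1/G$ with $z=1/\omega$.

For the third row, let $c(x)=1+xc(x)^2$ be the Catalan series. The cumulants of a Haar unitary \cite[Lecture 15]{NS} give $R(g_1,g_2)=(g_2,g_1)\,c(-g_1g_2)$, and $c(-x/(1-x)^2)=1-x$.

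\section{Operational laws on the potential}\label{sec:op}

\subsection{Polynomial operations}
Each $S$-model has a finite-dimensional generating subspace $\B^{(1)}$ containing $1$. For $\C[x]$ take the span of $1$ and $x$. For the three operations take $\B_1^{(1)}\oplus\B_2^{(1)}$, $M_p(\B^{(1)})$ and $\B_1^{(1)}+\B_2^{(1)}$. Regard
\[
\ell(X)=-\log\det(1-X),\qquad X\in M_n(\B^{(1)}),
\]
as a power series in the coordinates of $X$.

\begin{proposition}\label{prop:ell}
For every $S$-model and every $n$,
\begin{equation}\label{eq:ell}
\ell=A+\sum_j c_j\log(1+B_j)+\sum_j d_j\Tr\Lambda_{\nu_j}(\Omega_j).
\end{equation}
Here $A$, $B_j$ and the entries of the square matrices $\Omega_j$ are algebraic germs vanishing at $0$, and $c_j\in\R$, $d_j\ge0$, $\nu_j\in S$.
\end{proposition}

\begin{proof}
Series of the form \eqref{eq:ell} are closed under nonnegative combinations and under substitution of algebraic germs vanishing at $0$. Their partial derivatives are algebraic by Lemma \ref{lem:matfun}. We induct on the construction of $\B$.

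The case $\B=\C$ is clear. For $\B=\C[x]$ with $x$ of law $\nu$,
\begin{equation}\label{eq:base}
\ell(K_0+K_1x)=-\log\det(1-K_0)+\Tr\Lambda_\nu(\Omega),\qquad\Omega=(1-K_0)^{-1}K_1.
\end{equation}
For the semicircle law the last term is $\log\det c(\Omega^2)-\frac12\Tr(c(\Omega^2)-1)$, which has the required form. Direct sums and matrix algebras only take positive combinations of the series already treated.

Let $\B=\B_1*\B_2$ and $X=X_1+X_2$ with $X_i\in M_n(\B_i^{(1)})$. Write $\mathbb E=\mathrm{id}\otimes\tau$ and, for a scalar matrix $\Sigma$, put
\[
h_i(X_i,\Sigma)=1-\Sigma-\big[\mathbb E(1-X_i-\Sigma)^{-1}\big]^{-1}.
\]
The entries of $\mathbb E(1-X_i-\Sigma)^{-1}$ are partial derivatives of $\ell_i$, so $h_i$ is algebraic. Also $h_i(0,\Sigma)=0$. By the implicit function theorem, the equations
\[
\Sigma_1=h_1(X_1,\Sigma_2),\qquad\Sigma_2=h_2(X_2,\Sigma_1)
\]
have a solution in algebraic germs vanishing at $0$. Put
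\[
Y_1=1-X_1-\Sigma_2,\quad Y_2=1-X_2-\Sigma_1,\quad\Gamma=(1-\Sigma_1-\Sigma_2)^{-1},\quad C_i=\Gamma^{-1}Y_i^{-1}-1.
\]
Then $\mathbb EC_i=0$, and multiplying out gives
\[
1-X=Y_1+Y_2-\Gamma^{-1}=Y_1\,\Gamma\,(1-C_1C_2)\,Y_2 .
\]
By freeness $\mathbb E(C_1C_2)^r=0$ for $r\ge1$, so $\log\det(1-C_1C_2)=0$. We obtain the operational law
\begin{equation}\label{eq:law}
\boxed{\ \ell(X_1+X_2)=\ell_1(X_1+\Sigma_2)+\ell_2(X_2+\Sigma_1)+\log\det(1-\Sigma_1-\Sigma_2).\ }
\end{equation}
This completes the induction.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{th:moments}]
Write $X\in\B$ as a sum of words in $\B^{(1)}$ of a common length $d$. Then $X=Y_1\cdots Y_d$ for rectangular matrices $Y_i$ over $\B^{(1)}$. The block cyclic matrix $Y$ with blocks $Y_i$ satisfies
\begin{equation}\label{eq:lin}
\ell(\sigma Y)=\Lambda_X(\sigma^d).
\end{equation}
Put $\sigma=t^{1/d}$ in \eqref{eq:ell}. The eigenvalues of each $\Omega_j$ lie in $\mathbb A$, so $\Lambda_X\in\E(S)$.
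\end{proof}

\subsection{Inverses}
\begin{proof}[Proof of Theorem \ref{th:herm}(a)]
Passing to the corner $p$ only rescales $G$ and adds a real multiple of $1/z$. We may therefore take $p=1$.

We use the standard linearization \cite{HMS}. Consider the operators $a^*L^{-1}b$, where $a,b$ are scalar vectors and $L$ is a matrix over $\B^{(1)}$ with an affiliated inverse. They include $\B^{(1)}$. They are closed under sums, products and inverses, by means of the matrices
\[
L_1\oplus L_2,\qquad\begin{pmatrix}L_1&-b_1a_2^*\\0&L_2\end{pmatrix},\qquad\begin{pmatrix}0&a^*\\b&L\end{pmatrix}.
\]
A self-adjoint rational element is thus $X=\mathbf c^*\mathbf M^{-1}\mathbf c$, where $\mathbf M=\left(\begin{smallmatrix}0&L^*\\L&0\end{smallmatrix}\right)$ and $\mathbf c=(a,b)/\sqrt2$.

For $z,\omega$ in the upper half-plane $\C^+$, put $X_\omega=\mathbf c^*(\omega+\mathbf M)^{-1}\mathbf c$ and $h(z,\omega)=\tau((z-X_\omega)^{-1})$. Since $\operatorname{Im}X_\omega\le0$, the resolvent has norm at most $1/\operatorname{Im}z$. As $\varepsilon\downarrow0$ we have $X_{i\varepsilon}\to X$ in measure, and so $h(z,i\varepsilon)\to G_X(z)$. Moreover
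\[
h=\partial_z\log\det\begin{pmatrix}z&\mathbf c^*\\\mathbf c&\omega+\mathbf M\end{pmatrix}.
\]
For large $z$ and $\omega$, Proposition \ref{prop:ell} gives
\[
h=\partial_zA+\sum c_j\,\partial_zB_j/B_j,
\]
with $A,B_j$ algebraic in $(z,\omega)$ and $c_j$ real. This identity continues analytically through $\C^+\times\C^+$ minus an algebraic curve, which is a connected set.

For $z$ in a suitable small disc and $\omega$ near $0$, the functions $A$ and $B_j$ have convergent Puiseux expansions in $\omega$, with coefficients algebraic in $z$. Let $A_0$ be the constant coefficient of $A$, and let $B_{j0}$ be the leading coefficient of $B_j$. Comparing constant terms gives $G_X=A_0'+\sum c_jB_{j0}'/B_{j0}$.
\end{proof}

\section{Matrices with prescribed moments}\label{sec:con}

\subsection{Key idea}
The potential of a linear combination of free variables is determined by a finite system of scalar equations. We choose the matrix coefficients so that this system has a solution fixed in advance. The next lemma is a form of the description of freeness from a subalgebra in \cite{NSS}.

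\begin{lemma}\label{lem:SD}
Let the family $x_1,\dots,x_s$ be free from $M_n(\C)$. For $K_0,\dots,K_s\in M_n(\C)$ put
\[
X=K_0+\sum K_jx_j,\qquad V(\varphi,K)=-\frac1n\log\det\Big(1-K_0-\sum\varphi_jK_j\Big).
\]
The system
\begin{equation}\label{eq:system}
\varphi=R(g),\qquad g=\nabla_\varphi V(\varphi,K)
\end{equation}
has a unique solution in power series in $K$ with $g(0)=0$. At this solution, $-d\,\tau\log(1-X)=d_KV$.

Suppose that the $x_j$ are unitary. Then the same holds numerically whenever $\sum\|K_j\|$ is below a threshold depending only on $s$, and the solution is unique in a ball around $g=0$ depending only on $s$.
\end{lemma}

\begin{proof}
Put $Z=(1-X)^{-1}$, $g_j=\tau(ZK_j)$ and $\varphi=R(g)$. For $b\in M_n(\C)$, expand $\tau(x_jZb)$ in free cumulants and sum over the block containing the first letter. That block contains only letters $x_i$. Each gap in it contributes a factor $g_i$, and what follows it contributes $\tau(Zb)$. Hence
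\[
\tau(x_jZb)=\varphi_j\,\tau(Zb).
\]
Inserting this in $\tau(b)=\tau((1-X)Zb)$ shows that $\tau(Zb)=\tr(\Gamma b)$, where $\Gamma=(1-K_0-\sum\varphi_jK_j)^{-1}$ and $\tr$ is the normalized trace. This gives \eqref{eq:system}. It also gives
\[
\tau(Z\,dX)=\tr\Big(\Gamma\big(dK_0+\sum\varphi_j\,dK_j\big)\Big)=d_KV .
\]

Since $\nabla_\varphi V$ vanishes at $K=0$, the formal solution is unique. For unitaries $|\kappa_r|\le16^r$. On a fixed small ball, the map $g\mapsto\nabla_\varphi V(R(g),K)$ and its derivative are therefore $O(\sum\|K_j\|)$. So this map is a contraction for small $K$.
\end{proof}

\subsection{A polynomial with prescribed gradient}

\begin{lemma}\label{lem:jet}
Let $g(v),\varphi(v)$ be $l$-tuples of algebraic germs with $g(0)=0$. There are a tuple $Y(v)$ of algebraic germs vanishing at $0$ and a polynomial $P(\lambda,\eta,\xi;\sigma,w)$, divisible by $\sigma$, with the following property. If $v=\sigma^2w$, then at the point $(\lambda,\eta,\xi)=(0,Y(v)/\sigma,\varphi(v))$,
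\[
P=0,\qquad\nabla_\lambda P=Y(v)/\sigma,\qquad\nabla_\eta P=0,\qquad\nabla_\xi P=g(v).
\]
\end{lemma}

\begin{proof}
Apply Proposition \ref{prop:AM} to $\varphi-\varphi(0)$. We get a system $y=\Phi_1(y,v)$ with $y_j(v)=\varphi_j(v)-\varphi_j(0)$ for $j\le l$. Let $\vartheta_j(v)$ be the $j$th row of $(1-\partial_y\Phi_1)^{-1}$ at $(y(v),v)$. The polynomial
\[
\Xi_j(y,\vartheta,v)=\varphi_j(0)+y_j-\vartheta_j\cdot(y-\Phi_1(y,v))
\]
equals $\varphi_j(v)$ at $(y(v),\vartheta(v))$, and its gradient in $(y,\vartheta)$ vanishes there.

Apply Proposition \ref{prop:AM} again, to $(y,\vartheta-\vartheta(0),g)$, and obtain $Y=\Phi(Y,v)$. Now $g_j$ is a coordinate $\hat g_j$ of $Y$, and $\Xi_j$ is a polynomial in $(Y,v)$. Put
\[
P=\sigma^{-1}\lambda\cdot\Phi(\sigma\eta,\sigma^2w)+\sum_j\hat g_j(\sigma\eta)\,\big(\xi_j-\Xi_j(\sigma\eta,\sigma^2w)\big).
\]
Since $\Phi(\sigma\eta,\sigma^2w)$ is divisible by $\sigma^2$, the polynomial $P$ is divisible by $\sigma$. The four identities follow by differentiation.
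\end{proof}

Suppose that $\sigma$ and $w$ depend on one complex parameter and that $(g(v),\varphi(v))$ fits $x_1,\dots,x_l$. Adjoin a new free Haar unitary $u_i$ for each component of $Y$. Let $\lambda_i,\eta_i,\xi_j$ be the variables that play the role of $\varphi$ in Lemma \ref{lem:SD} for $u_i,u_i^{-1},x_j$ respectively. Suppose we have found matrices $K_j\in M_n(\C)$, depending on the parameter, such that
\begin{equation}\label{eq:det}
\det\Big(1-K_0-\sum\varphi_jK_j\Big)=1-nP\quad\text{identically in }(\lambda,\eta,\xi).
\end{equation}

Where $P=0$, the function $V=-\frac1n\log(1-nP)$ has the same gradient as $P$. So the point in Lemma \ref{lem:jet} solves \eqref{eq:system}; for $(u_i,u_i^{-1})$ this is the third row of \eqref{eq:fits} with $\beta=0$. Along this solution $V$ is constant, and hence $d_KV=-\nabla_\varphi V\cdot d\varphi$. The pairs $(u_i,u_i^{-1})$ contribute nothing to this sum. Whenever the uniqueness in Lemma \ref{lem:SD} applies, we conclude that
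\begin{equation}\label{eq:steer}
\boxed{\ -d\,\tau\log(1-X)=-g(v)\cdot d\varphi(v).\ }
\end{equation}

To arrange \eqref{eq:det} we use cycles, as in Valiant's determinantal representations \cite{Val}. Take one directed cycle for each monomial of $P$. The cycles share one vertex, the root, and are otherwise disjoint. Let $n$ be the number of vertices. Weight the edges, each with at most one of the variables $\lambda_i,\eta_i,\xi_j$, so that the product around a cycle is $n$ times its monomial. Any two cycles meet, so the weighted adjacency matrix $K_0+\sum\varphi_jK_j$ satisfies \eqref{eq:det}.

\subsection{The converse for moments}
\begin{proof}[Proof of sufficiency in Theorem \ref{th:moments}]
Let $\K_S$ be the set of potentials of elements of $S$-models. It contains $0$ and is convex, by direct sums. Replacing $X$ by $X^d$ shows that
\begin{equation}\label{eq:power}
F(t^d)\in\K_S\ \Longrightarrow\ dF(t)\in\K_S
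\end{equation}
for any power series $F$.

Take a row of \eqref{eq:fits}, with $\nu\in S$ in the first row. Let its parameters ($\omega$, or $g$, or $\alpha$ and $\beta$) be algebraic germs in one variable $v$ that vanish at $0$. Put $\sigma=t^e$ and $w=1$, where $e$ exceeds the degree of $P$ in $(\lambda,\eta,\xi)$. Each monomial of $P$ then has more factors $t$ than other variables. So we may choose the cycles with exactly one factor $t$ on every edge.

The matrices in \eqref{eq:det} now have the form $tK_j$ with $K_j$ constant. By \eqref{eq:steer}, the element $K_0+\sum K_jx_j$, with the sum taken over all the generators including $u_i^{\pm1}$, has potential $W(t^{2e})$. Replace $e$ by $Ne$ and use \eqref{eq:power}. This shows that $NW(t^{2e})\in\K_S$ for every integer $N\ge1$. By convexity, all nonnegative multiples of $W(t^{2e})$ lie in $\K_S$.

Every element of $\E(S)$ is a nonnegative combination of such functions $W$ with parameters in $\mathbb A$:
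\begin{itemize}
\item $f_0=-g^2/2$ with $g=\sqrt{-2f_0}$.
\item $\log(1+f)=\log(1-\alpha\beta)$ with $\alpha=\beta=\sqrt{-f}$. Negative coefficients are handled by inverting $1+f$.
\item $\Lambda_\nu(g)$ is the first row of \eqref{eq:fits} plus the logarithm $\log M(g)$.
\end{itemize}
Hence $\Lambda_\mu(t^d)\in\K_S$ for a sufficiently divisible $d$. By \eqref{eq:power} and convexity, $\Lambda_\mu\in\K_S$.
\end{proof}

\section{Hermitian matrices with prescribed density}\label{sec:her}

We now prove Theorem \ref{th:herm}(b). We first turn the matrices of Section \ref{sec:con} into Hermitian ones when their coefficients are small. This realizes certain perturbations of a reference law. We then show that every small elementary perturbation is realized, and finish by convexity.

\subsection{Preliminaries}
Let $\RS$ be the compact Riemann surface of $\Delta(z)=\big(\prod_j(z-a_j)(z-b_j)\big)^{1/2}$. Identify $\Omega=(\C\cup\{\infty\})\setminus E$ with the sheet on which $\Delta\sim z^k$. Let $\bar\Omega$ be its closure in $\RS$, and let $\OO$ be the ring of functions holomorphic near $\bar\Omega$. Write $F^\sharp(z)=\overline{F(\bar z)}$. For $J\subset\{1,\dots,k\}$ put
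\[
D_J=\prod_{j\in J}(z-b_j)\prod_{j\notin J}(z-a_j),\qquad\chi_J=\frac{D_J}{\Delta},\qquad t_J=\frac{\chi_J-1}{\chi_J+1}.
\]
On $\Omega$, $|\arg\chi_J|$ is at most half the angle subtended by $E$ at $z$. It follows that $|t_J|<1$ on $\Omega$, $|t_J|=1$ on its boundary, and $|t_J|>1$ on the other sheet. Also $t_J(\infty)=0$. From now on $t=t_\emptyset$ and $\Omega_R=\{|t|<R\}$.

\begin{lemma}\label{lem:basis}
There is a ring $\PP\supset\C[t]$ of polynomials in the $t_J$, with a finite $\C[t]$-basis $(e_i)$, that has the following property. For $R>1$ close to $1$, every $f$ holomorphic on $\Omega_R$ is uniquely $\sum f_i(t)e_i$, where the $f_i$ are holomorphic for $|t|<R$ and depend continuously on $f$. If $f$ is meromorphic on $\RS$, the $f_i$ are rational.
\end{lemma}

\begin{proof}
The $D_J$ span the polynomials of degree at most $k$. So, away from the endpoints of $E$, the $\chi_J$ separate the points of $\bar\Omega$ and include a local coordinate at each point. At an endpoint each $\chi_J$ has a simple zero or a simple pole, and the nonempty set of $J$ giving a pole identifies the endpoint. Hence $(t_J)_J$ embeds $\bar\Omega$.

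Choose a polynomial $d$ without zeros in the closed unit disc such that each $d(t)t_J$ has poles only where $t$ does. Let $\PP$ be generated by $t$ and these functions. They are integral over $\C[t]$, so $\PP$ is a finite torsion-free $\C[t]$-module, and hence free.

Over each point of the closed disc, the generators separate the fibre and include local coordinates. By Nakayama's lemma, a basis of $\PP$ is a basis for the holomorphic germs along that fibre. This persists over a slightly larger disc. The same basis is a basis of the function field of $\RS$ over $\C(t)$.
\end{proof}

Write $f=\sum f_{in}t^ne_i$ and $\|f\|=\sum|f_{in}|$. This norm is submultiplicative up to a constant. The \emph{degree} of $f\in\PP$ is the largest $n$ that occurs, and it is subadditive up to a constant. The truncation of $f\in\OO$ at degree $m$ converges to $f$ at a geometric rate, both in this norm and uniformly on some $\Omega_R$.

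\subsection{From unitary to Hermitian matrices}
Let $U$ be a unitary rational element in a corner of a model, with normalized trace $\tau$. Let $\bt=\sum_Jt_Jp_J$, where the $p_J$ are orthogonal projections in the model whose sum is the unit of the corner.

\begin{lemma}\label{lem:herm}
There is an attainable law $\mu$ such that, for large $z$,
\[
k\int\log(z-x)\,d\mu(x)=\sum_J\tau(p_J)\log\frac{D_J+D_{J^c}+2\Delta}4-F-F^\sharp,\qquad F=-\tau\log(1-\bt U).
\]
\end{lemma}

\begin{proof}
Let $r_J=\prod_{j\in J}(z-b_j)/(z-a_j)$. Its partial fraction expansion is $1-\sum_{j\in J}c_{Jj}/(z-a_j)$ with $c_{Jj}>0$. Put $\mathbf r=\sum r_Jp_J$, $\tilde{\mathbf r}=\sum r_{J^c}p_J$ and
\[
T(z)=\tfrac14(1-U)^*\mathbf r\,(1-U)+\tfrac14(1+U)^*\tilde{\mathbf r}\,(1+U).
\]
Then $T(z)=1-\sum_jV_j^*V_j/(z-a_j)$, where
\[
V_j=\tfrac12\sum_{J\ni j}\sqrt{c_{Jj}}\;p_J(1-U)+\tfrac12\sum_{J\not\ni j}\sqrt{c_{J^cj}}\;p_J(1+U).
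\]
Let $\mu$ be the law of the self-adjoint $k\times k$ matrix $X=(a_i\delta_{ij}+V_iV_j^*)_{i,j}$. By Schur's formula,
\[
\log\det(z-X)=\sum_j\log(z-a_j)+\tau\log T(z).
\]

Put $\chi=\sum\chi_Jp_J$ and $\delta=\Delta/\prod(z-a_j)$. Then $\mathbf r=\delta\chi$ and $\tilde{\mathbf r}=\delta\chi^{-1}$. Because $(1-U)^*(1+U)+(1+U)^*(1-U)=0$, we have
\[
T=\frac\delta4\big[(1-U)^*\chi+(1+U)^*\big]\chi^{-1}\big[\chi(1-U)+(1+U)\big]
=(1-U^*\bt)\,\frac{\delta(\chi+1)^2}{4\chi}\,(1-\bt U).
\]
The lemma follows, since $\Delta(\chi_J+1)^2/\chi_J=D_J+D_{J^c}+2\Delta$.
\end{proof}

Let $\varrho_J$ be the law obtained when $U$ is a Haar unitary and $\bt=t_J$, so that $F=0$. Our reference law is $\varrho=2^{-k}\sum_J\varrho_J$. It is attainable and elementary. The functions $D_J+D_{J^c}+2\Delta$ have no zeros on $\bar\Omega$, so $G_\varrho\,dz$ is holomorphic near the boundary of $\Omega$. Hence $\varrho$ has a density of the form \eqref{eq:hard} with $H\ge0$ real analytic.

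\begin{definition}[Cost]
Let $\K$ be the set of $F\in\OO$ for which $G_\varrho-(F+F^\sharp)'$ is the Cauchy transform of an attainable law. Put
\[
\cost(F)=\inf\{\lambda>0:F/\lambda\in\K\}.
\]
\end{definition}

The set $\K$ is convex and contains the constants. So the cost is subadditive and positively homogeneous, and $\cost(F)<1$ implies $F\in\K$. For the law $\mu$ of Lemma \ref{lem:herm}, the mixture $2^{-k}\big(\mu+\sum_J(1-\tau(p_J))\varrho_J\big)$ shows that
\begin{equation}\label{eq:costU}
\cost(F)\le k2^k\qquad\text{if }F\in\OO\text{ agrees near }\infty\text{ with }-\tau\log(1-\bt U).
\end{equation}

\subsection{Small inputs}

\begin{proposition}\label{prop:small}
Let $g,\varphi$ be tuples of algebraic germs with $g(0)=0$. There is a constant $C$ with the following property. Let $m\ge2$, and let $v$ be a tuple in $\PP$ of degree at most $m$ with $\|v\|\le m^{-C}$. Suppose that $(g(v),\varphi(v))$ fits unitary rational elements of a model. Then every $F\in\OO$ with $dF=-g(v)\cdot d\varphi(v)$ has $\cost(F)\le C$.
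\end{proposition}

\begin{proof}
The constants $C_i$ below depend only on the germs and on $E$. We may assume $v\ne0$.

\emph{The cycles.} In Lemma \ref{lem:jet} take the constant $\sigma=\|v\|^{1/2}$ and $w=v/\sigma^2$. Expand $P$ in the $t_J$ and in $(\lambda,\eta,\xi)$. There are at most $C_1m$ monomials. Each has at most $C_1m$ factors $t_J$, at most $C_1$ other variables, and a coefficient of modulus at most $C_1\sigma$.

For each monomial take a cycle with the following edges:
\begin{itemize}
\item one edge leaving the root and one edge entering it;
\item one edge for each factor $\lambda_i$, $\eta_i$ or $\xi_j$;
\item one \emph{delay edge} for each factor $t_J$, whose initial vertex is marked with $t_J$.
\end{itemize}
Give the delay edges the numerical weight $1-1/m$. Give the remaining edges of the cycle equal numerical weights, chosen so that the product is $n$ times the coefficient. Let $K_0,\dots,K_s$ be the resulting constant matrices, where $s$ depends only on the germs. Let $\bt_0$ be the diagonal matrix of marks, with entry $1$ at unmarked vertices. The matrices $\bt_0K_j$ satisfy \eqref{eq:det}.

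We have $n\le C_2m^2$ and $(1-1/m)^{-C_1m}\le4^{C_1}$. So each non-delay weight has modulus at most $(C_3m^2\sigma)^{1/(C_1+2)}$. For any prescribed $\theta\in(0,1)$, these moduli sum to less than $\theta/m$ once $C$ is large. The delay edges form disjoint paths, so they contribute a matrix of norm at most $1-1/m$. Hence $\sum\|K_j\|<1$.

Near $z=\infty$ the marks tend to $0$. If $\theta$ is small, $\sum\|\bt_0K_j\|$ is then below the threshold of Lemma \ref{lem:SD}. The values of $g$ at our solution of \eqref{eq:system} are $O(\sigma)$. Let $x_0=1$, let $x_1,\dots,x_s$ list all the unitaries including the $u_i^{\pm1}$, and put $X=\sum K_jx_j$. By \eqref{eq:steer},
\[
-\tau\log(1-\bt_0X)=F+\text{const}\qquad\text{near }\infty.
\]

\emph{The dilation.} Choose $\theta_j>\|K_j\|$ with $\sum\theta_j=1$. The constant block matrix $A=\big(\sqrt{\theta_i/\theta_j}\,K_j\big)_{i,j=0}^s$ is a column times a row, and $\|A\|^2\le\sum\|K_j\|^2/\theta_j<1$. With a further free Haar unitary $u$, use Halmos's dilation \cite{Hal} to form the unitary
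\[
U=\begin{pmatrix}A&(1-AA^*)^{1/2}\\(1-A^*A)^{1/2}&-A^*\end{pmatrix}\diag(x_0,\dots,x_s,u,\dots,u).
\]
Let $\bt_1$ be block diagonal, with $\bt_0$ in the first $s+1$ blocks and $t$ in the remaining ones. Let $q=\bt_1(\infty)$ be the projection onto the unmarked coordinates. Then $\|qUq\|\le\|A\|<1$, so $\bt_1U$ has spectral radius less than $1$ near $\infty$.

The powers of $\bt_1U$ involve $u$ but not $u^{-1}$, and the trace is invariant under $u\mapsto e^{i\phi}u$. We may therefore set $u=0$ when computing their traces. This gives
\[
\log\det(1-\bt_1U)=\tau\log(1-\bt_0X).
\]

Finally put $p=1-q$ and
\[
U'=pUp+pUq(1-qUq)^{-1}qUp .
\]
This is a unitary in the corner $p$. By Schur's formula, $\log\det(1-\bt_1U)$ and $\log\det(1-p\bt_1U')$ differ by a constant. The unnormalized trace of $p$ is at most $2(s+1)$. Applying \eqref{eq:costU} to $U'$ gives $\cost(F)\le2(s+1)k2^k$.
\end{proof}

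Call a germ $W$ \emph{admissible} if there is a $C$ such that $\cost(W(v))\le C$ for all $m\ge2$ and all tuples $v$ in $\PP$ of degree at most $m$ with $\|v\|\le m^{-C}$. Sums of admissible germs are admissible. Put
\[
W_\varepsilon(x)=\varepsilon^{-2}\big(-\log(1-\varepsilon x)-\varepsilon x\big),\qquad W_0(x)=x^2/2 .
\]

\begin{lemma}\label{lem:adm}
Let $\psi$ be an algebraic germ with $\psi(0)=0$.
\begin{enumerate}
\item[(i)] The germs $\pm\log(1+\psi)$ are admissible.
\item[(ii)] The germ $\psi$ is admissible.
\item[(iii)] The germ $(v,\varepsilon)\mapsto W_\varepsilon(\psi(v))$ is admissible, provided the input $\varepsilon$ is restricted to constants $N^{-1/2}$ with $N$ a positive integer.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Write $v=\sigma w$ with $\sigma=\|v\|^{1/2}$, and regard $(\sigma,w)$ as the inputs. Apply Proposition \ref{prop:small} to the third row of \eqref{eq:fits}, with $\alpha=-\sigma$ and $\beta=\psi(\sigma w)/\sigma$. For the other sign, invert $1+\psi$.

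(ii) and (iii). Let $y_0$ be semicircular. For $\varepsilon=N^{-1/2}$ let $y_\varepsilon=\varepsilon(s_1^2+\dots+s_N^2-N)$, with free semicircular $s_i$. The R transform of $y_\varepsilon$ is $R(G)=G/(1-\varepsilon G)=W_\varepsilon'(G)$. Consider the unitary $x_\varepsilon=(y_\varepsilon-i)/(y_\varepsilon+i)$. With $\zeta=-i(1+\omega)/(1-\omega)$ we have
\[
1-\omega x_\varepsilon=(1-\omega)(y_\varepsilon-\zeta)(y_\varepsilon+i)^{-1}.
\]
Let $G$ and $G_0$ be the values of the Cauchy transform of $y_\varepsilon$ at $\zeta$ and at $-i$. Integrating with the help of $\zeta=1/G+R(G)$ gives
\begin{equation}\label{eq:cayley}
\Lambda_{x_\varepsilon}(\omega)=-\log(1-\omega)+\log(G/G_0)+\Big[W_\varepsilon(x)-xR(x)\Big]_{x=G_0}^{x=G}.
\end{equation}

At $\varepsilon=0$ we have $G_0=i(\sqrt5-1)/2$, and $d\zeta/dG\neq0$ there. So $G_0$ is an algebraic germ in $\varepsilon$, and $\omega$ is an algebraic germ in $\varepsilon$ and $h=G-G_0$. Take for $h$ any algebraic germ vanishing at $0$. By Proposition \ref{prop:small} and the first row of \eqref{eq:fits}, $\Lambda_{x_\varepsilon}(\omega)-\log M(\omega)$ is admissible. By (i), so is the bracket in \eqref{eq:cayley}.

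For $\varepsilon=0$ the bracket is $-G_0h-h^2/2$. We can choose $h$ so that this equals $\psi$, which proves (ii).

For general $\varepsilon$ take $h=(1-\varepsilon G_0)\psi$. Then
\[
W_\varepsilon(G_0+h)-W_\varepsilon(G_0)=W_\varepsilon(\psi)+G_0\psi .
\]
So the bracket differs from $W_\varepsilon(\psi)$ by an algebraic germ vanishing at $0$, and (iii) follows from (ii).
\end{proof}

\subsection{Small elementary perturbations}
Apply Lemma \ref{lem:adm}(ii) to $\psi(v)=v$ and to small multiples of the monomials $t^ne_i$. This gives a constant $C_0$ such that
\begin{equation}\label{eq:poly}
\cost(f)\le\|f\|_*:=C_0\sum(n+2)^{C_0}|f_{in}|\qquad(f\in\PP).
\end{equation}
The norm $\|\cdot\|_*$ is finite on $\OO$. It tends to $0$ under uniform convergence to $0$ on a fixed $\Omega_R$. Our aim is to extend \eqref{eq:poly} from polynomials to elementary functions.

\begin{lemma}\label{lem:eq}
Let $f\in\OO$ be algebraic. There are an integer $d$ and a number $\rho<1$ such that, for all large $m$,
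\[
f=f^{[m]}+b\,\eta(\gamma_0,\dots,\gamma_d).
\]
Here $f^{[m]},b,\gamma_i\in\PP$ have degree $O(m)$, the norms of $b$ and the $\gamma_i$ are $O(\rho^m)$, and $\eta(\gamma)$ is the algebraic germ defined by $\eta=\sum_{i=0}^d\gamma_i\eta^i$, $\eta(0)=0$. Moreover $f^{[m]}\to f$ uniformly on some $\Omega_R$.
\end{lemma}

\begin{proof}
Let $Q\in\PP[Y]$ be a nonzero polynomial of least degree with $Q(f)=0$. Then $Q'(f)\not\equiv0$. We first remove the zeros of $Q'(f)$, by the device used in Tougeron's implicit function theorem \cite{Tou}.

Choose a nonzero polynomial $\pi(t)$ that is divisible by $Q'(f)$ in $\OO$. By Hermite interpolation of the components, $Q'(f)=q_0+\pi h$ with $q_0\in\PP$ and $h\in\OO$. Replace $h$ by a long truncation. This gives $q\in\PP$ such that $Q'(f)/q$ is a unit of $\OO$. Interpolating modulo $\pi^2$, write $f=f_0+q^2\psi$ with $f_0\in\PP$ and $\psi\in\OO$. Put
\[
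\tilde Q(Y)=q^{-3}Q(f_0+q^2Y).
\]
The coefficients of $Y^i$ for $i\ge1$ lie in $\OO$ by Taylor's formula. So does the constant term, because $\tilde Q(\psi)=0$. Also $\tilde Q'(\psi)=Q'(f)/q$ is a unit. The coefficients are meromorphic on $\RS$. After multiplying by a polynomial in $t$ with no zeros in the closed disc, we may assume that they lie in $\PP$.

Let $\psi_m$ and $h_m$ be the truncations of $\psi$ and $1/\tilde Q'(\psi)$. Choose $\rho<1$ so that the errors are $O(\rho^{2m})$. Put $\eta=\rho^{-m}(\psi-\psi_m)$. The identity $\rho^{-m}h_m\tilde Q(\psi_m+\rho^m\eta)=0$ reads $\eta=\sum\gamma_i\eta^i$, where
\[
\gamma_0=-\rho^{-m}h_m\tilde Q(\psi_m),\qquad\gamma_1=1-h_m\tilde Q'(\psi_m),\qquad
\gamma_i=-\rho^{(i-1)m}h_m\tilde Q^{(i)}(\psi_m)/i!\quad(i\ge2).
\]
All of these are $O(\rho^m)$, and so is $\eta$. Hence $\eta$ is the small root $\eta(\gamma)$. Take $f^{[m]}=f_0+q^2\psi_m$ and $b=\rho^mq^2$.
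\end{proof}

\begin{proposition}\label{prop:cost}
If $F\in\OO$ and $F'$ has the form \eqref{eq:elem}, then $\cost(F)\le\|F\|_*$.
\end{proposition}

\begin{proof}
Call $F$ \emph{approximable} if $\cost(F-f)+\|F-f\|_*$ can be made arbitrarily small with $f\in\PP$. By \eqref{eq:poly}, it suffices to show that $F$ is approximable. The approximable functions form a convex cone. Moreover, $F$ is approximable if it is the sum of an approximable function and an error of arbitrarily small cost and norm.

\emph{Step 1: separating the terms.} Let $\mathbb K=\C(z,\Delta,F')$. Its elements are meromorphic near $\bar\Omega$. As in the proof of Liouville's theorem \cite{Ros}, take the trace of \eqref{eq:elem} down to $\mathbb K$. We may then assume that $A,B_j\in\mathbb K$. Passing to a $\Z$-basis of the group generated by the $c_j$, we may also assume that the $c_j$ are linearly independent over $\mathbb Q$.

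The form $dF$ has no residues and no periods on $\bar\Omega$. By independence, each $B_j$ has no zeros or poles there and has winding number zero along every loop. Thus $\log B_j\in\OO$, and therefore $A\in\OO$. Since $B_j$ may be inverted, it remains to treat algebraic functions $f\in\OO$, and functions $-\log B\in\OO$ with $B$ algebraic.

\emph{Step 2: algebraic functions.} Use Lemma \ref{lem:eq}. The germ $b\,\eta(\gamma)$ is admissible. The inputs $(\rho^{-m/2}b,\gamma)$ are exponentially small and have degree $O(m)$. By homogeneity, $\cost(f-f^{[m]})=O(\rho^{m/2})$. So $f$ is approximable.

\emph{Step 3: logarithms of polynomials.} Let $h\in\PP$ with $\log h\in\OO$. We show that $\log h$ is approximable, using the identity
\begin{equation}\label{eq:quad}
f-\log(1+f)=\varepsilon^2W_\varepsilon(-f/\varepsilon).
\end{equation}
Join $1$ to $h$ by a piecewise linear path $h_s\in\PP$, $0\le s\le1$, of functions with no zeros on $\bar\Omega$. Such a path is obtained by joining truncations of $\exp(s\log h)$ at finitely many closely spaced values of $s$. Put $1+f_i=h_{(i-1)/N}/h_{i/N}$. Up to a constant,
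\[
\log h=\sum_{i=1}^N\big(f_i-\log(1+f_i)\big)-\sum_{i=1}^Nf_i .
\]
The last sum is algebraic, so its negative is approximable by Step 2.

Let $k_i$ be the truncation of $1/h_{i/N}$ at degree $m$. Then $f_i/\varepsilon=v_1/(1-v_2)$, where
\[
v_1=(h_{(i-1)/N}-h_{i/N})\,k_i/\varepsilon,\qquad v_2=1-h_{i/N}\,k_i .
\]
The norm of $v_2$ is exponentially small in $m$, uniformly in $i$ and $N$. Fix $m$ large. Then fix a large constant $L$ and take $\varepsilon=1/\lfloor N/L\rfloor$, so that $\|v_1\|=O(1/L)$. For large $N$, Lemma \ref{lem:adm}(iii) applies to $W_\varepsilon(-v_1/(1-v_2))$. By \eqref{eq:quad}, each $f_i-\log(1+f_i)$ has cost $O(N^{-2})$. Its norm is also $O(N^{-2})$. The first sum therefore has cost and norm $O(1/N)$.

\emph{Step 4: logarithms of algebraic functions.} Write $B=B^{[m]}+b\,\eta(\gamma)$ by Lemma \ref{lem:eq}, and let $h$ be the truncation of $1/B$ at degree $m$. Then $Bh=1+f$, where
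\[
f=b_0+b_1\eta(\gamma),\qquad b_0=B^{[m]}h-1,\qquad b_1=bh .
\]
After increasing $\rho<1$ if necessary, $b_0$ and $b_1$ have norm $O(\rho^m)$. Up to a constant,
\[
-\log B=\log h-f+\big(f-\log(1+f)\big).
\]
The first two terms are approximable by Steps 3 and 2. For the third, use \eqref{eq:quad} and Lemma \ref{lem:adm}(iii) with $\varepsilon=\lceil\rho^{-m}\rceil^{-1/2}$ and inputs $(b_0/\varepsilon,b_1/\varepsilon,\gamma,\varepsilon)$. Its cost is $O(\rho^m)$, and its norm tends to $0$.
\end{proof}

\subsection{The converse for densities}
\begin{proof}[Proof of Theorem \ref{th:herm}(b)]
Necessity is part (a). Let $\mu$ be elementary. For small $\theta>0$ we have $\mu=\theta\varrho+(1-\theta)\mu_1$, where $\mu_1$ again has the form \eqref{eq:hard} with $H$ positive. We approximate $\mu_1$ by laws that are visibly attainable.

Define $w_j\in\OO$ by
\[
z=\tfrac12(a_j+b_j)+\tfrac14(b_j-a_j)(w_j+w_j^{-1}),\qquad|w_j|<1\text{ on }\Omega .
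\]
The normalized restriction of $\mu_1$ to $[a_j,b_j]$ is the image of an even, positive, real analytic density on the circle $|w_j|=1$. For $\rho<1$ close to $1$, this density is the Poisson integral at radius $\rho$ of a probability measure on the circle. Hence the integral of $\log(z-x)$ against the restriction is an average, over $|\alpha|=\rho$, of
\[
\text{const}-\log w_j+\log(1-\alpha w_j)+\log(1-\bar\alpha w_j).
\]
This expression belongs to the law of $\frac12(a_j+b_j)+\frac14(b_j-a_j)(U+U^*)$, where $U=(u+\alpha)/(1+\bar\alpha u)$ and $u$ is a Haar unitary. That law is attainable and elementary.

Replace each average by a finite one. We obtain attainable elementary laws $\nu$ that give each interval the same mass as $\mu_1$ does. The functions
\[
F=\frac{1-\theta}{2\theta}\int\log(z-x)\,d(\nu-\mu_1)(x)
\]
lie in $\OO$ and tend to $0$ uniformly on a fixed $\Omega_R$. Choose $\nu$ so that $\|F\|_*<1$.

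Since $\mu$, $\varrho$ and $\nu$ are elementary, $F'$ has the form \eqref{eq:elem}. By Proposition \ref{prop:cost}, $F\in\K$. Finally $F^\sharp=F$, and so
\[
G_\mu=(1-\theta)G_\nu+\theta\big(G_\varrho-(F+F^\sharp)'\big).
\]
Thus $\mu$ is a mixture of two attainable laws, and is attainable.

The only inverses used in the construction are $(y_\varepsilon+i)^{-1}$, $(1+\bar\alpha u)^{-1}$ and $(1-qUq)^{-1}$. These remain uniformly bounded when the semicircular and Haar elements are replaced by Hermitian and unitary matrices of any size. Since the GUE matrices are almost surely bounded in norm, the inverses can be approximated in norm by polynomials. Almost sure asymptotic freeness \cite{HP} then gives the statement about random matrices.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Zeta functions}
For a $p\times p$ matrix $X$ put $\zeta_X(t)=\exp\sum_{j\ge1}(\Tr\otimes\tau)(X^j)\,t^j/j$. Anderson \cite[Section 1]{And} asked whether the property of having an algebraic zeta function with integer coefficients passes to integer matrix polynomials in free variables. It does.

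\begin{corollary}
Let $x_1,\dots,x_q$ be free with algebraic zeta functions, and let $X$ be a matrix polynomial in them. Then $\zeta_X$ is algebraic. If each $\zeta_{x_i}$ lies in $\Z[[t]]$ and $X$ has integer coefficients, then $\zeta_X\in\Z[[t]]$.
\end{corollary}

\begin{proof}
We show by induction on $q$ that $\exp\ell(K_0+\sum K_ix_i)$ is an algebraic germ, with integer coefficients in the second case. For $q=1$ it equals $\det\zeta_{x_1}(\Omega)/\det(1-K_0)$ by \eqref{eq:base}, and Lemma \ref{lem:matfun} applies.

The inductive step is the exponential of \eqref{eq:law}. In the integer case, the partial derivatives of $\ell_i$ have integer coefficients, and hence so do the $h_i$. So do the $\Sigma_i$, which are obtained by iterating the $h_i$.

Finally, the linearization \eqref{eq:lin} applies equally to a matrix $X$. It gives $\zeta_X(\sigma^d)=\exp\ell(\sigma Y)$, where $Y$ has integer coefficients if $X$ does.
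\end{proof}

\subsection{Algebraic laws that are not attainable}
For an elementary law, all residues of $G\,dz$ on all sheets are real. This rules out $f_\kappa$ in \eqref{eq:example} for $\kappa\ne0$. For $\kappa=0$ the surface has genus zero and the residues are real, so $f_0$ is elementary and hence attainable. In higher genus, real residues are not enough.

\begin{corollary}
The equilibrium measure of $E$ is always algebraic. It is attainable if and only if it gives rational mass to each interval.
\end{corollary}

\begin{proof}
Here $G=T/\Delta$, where $T$ is monic of degree $k-1$ with one zero in each gap. So Theorem \ref{th:herm}(b) applies. If the masses lie in $\frac1N\Z$, then $\exp(N\int G\,dz)$ is single-valued on $\Omega$ and has constant modulus on the boundary. By reflection it is meromorphic on $\RS$, so the measure is elementary.

Conversely, assume \eqref{eq:elem}. As in Step 1 above, we may take $A$ and $B_j$ meromorphic on $\RS$ and the $c_j$ independent over $\mathbb Q$. After adjoining $1$ to the group generated by the $c_j$, we may also take $c_1=1/N$.

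The form $G\,dz$ has only two poles, both simple, with residues $\pm1$. Hence $A$, and each $B_j$ with $j\ge2$, is constant. The masses are periods of $\frac1{2\pi iN}\,dB_1/B_1$, so they lie in $\frac1N\Z$.
\end{proof}

\subsection{Soft edges}
Densities with square root edges have the form \eqref{eq:hard}, with $H$ vanishing at the endpoints. Let $\mu_E$ be the average of the arcsine laws of the intervals of $E$. It is elementary and has $H>0$. Theorem \ref{th:herm}(b) therefore gives the following.

\begin{corollary}\label{cor:soft}
Let $\mu$ have a density \eqref{eq:hard} with $H\ge0$ real analytic, and let $0<\theta<1$. Then $(1-\theta)\mu+\theta\mu_E$ is attainable if and only if $\mu$ is elementary.
\end{corollary}

\section{Some open problems}\label{sec:open}
\begin{itemize}
\item Which elementary laws with square root edges are attainable? Our proof needs $\mu$ to dominate a multiple of the reference law $\varrho$, so it does not allow $\theta=0$ in Corollary \ref{cor:soft}. Theorem \ref{th:moments} shows that any further obstruction must come from positivity.
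\item Theorem \ref{th:moments} allows arbitrary algebraic generators, while Theorem \ref{th:herm} does not. Is there a Hermitian version relative to a set $S$ of probability measures?
\end{itemize}

\end{document}
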